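\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Afu}{\mathbb A^1}
\newcommand{\cH}{\mathscr H}
\newcommand{\rd}{\mathrm d}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rat}{rat}

\begin{document}

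\title{A Hodge decomposition for the irregular Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a regular function on a smooth complex quasi-projective variety of dimension $n$. We show that, for almost every $v\in\CC^*$, the irregular Hodge filtration on the twisted de~Rham cohomology of $vf$ is opposite to its complex conjugate on each graded piece of the weight filtration. It therefore defines a mixed Hodge structure with rational bidegrees. This holds in particular whenever the atypical values of $vf$ lie in a disc of radius $\exp(-25n^2)$, whatever the variety, the degree of $f$ and the Betti numbers, and in this range we also prove Hodge--Riemann relations. For very general $v$ we determine the Hodge classes, and we deduce that the Hodge structure so obtained determines a simple exponential Hodge structure up to translation. The main tool is an estimate for the rescaled $tt^*$ equations which does not depend on the rank.
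\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The irregular Hodge filtration and the rational structure}
Let $U$ be a smooth connected complex quasi-projective variety of dimension $n\geq1$, let $f:U\to\Afu$ be a regular function and let $v\in\CC^*$. Multiplication by $e^{-vf}$ identifies the $j$th hypercohomology of $(\Omega^\bullet_U,\rd-v\,\rd f)$ with the complexification of the rapid decay cohomology
\[
H^j(U,vf):=H^j\bigl(U^{\mathrm{an}},\{\re(vf)\geq\rho\};\QQ\bigr),\qquad\rho\gg0.
\]
The rational space carries a weight filtration $W_\bullet$ \cite{KS11}. Its complexification carries the irregular Hodge filtration $F_\irr^\bullet$, which is decreasing and indexed by $\QQ$. It was introduced by Deligne for curves \cite{Del07} and by Yu in general \cite{Yu14}. By \cite{ESY17,SY15}, it has the degeneration and strictness properties of a Hodge filtration.

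These properties do not involve the rational structure. In classical Hodge theory the central fact is that the Hodge filtration is opposite to its complex conjugate. This gives the Hodge decomposition, and the notions of polarization and of Hodge class rest on it. The purpose of this article is to establish the corresponding facts for $F_\irr^\bullet$.

\begin{definition}[cf.\ \cite{And86}]\label{def:fractional}
A \emph{fractional Hodge structure} of weight $w\in\ZZ$ is a finite-dimensional $\QQ$-vector space $H$, with a decreasing filtration $F^\bullet$ of $H_\CC$ indexed by $\QQ$, such that
\[
H_\CC=F^\lambda\oplus\overline{F^{>w-\lambda}}\qquad\text{for all }\lambda\in\QQ.
\]
Equivalently, $H_\CC=\bigoplus_\lambda H^{\lambda,w-\lambda}$ and $F^\lambda=\bigoplus_{\lambda'\geq\lambda}H^{\lambda',w-\lambda'}$, where $H^{\lambda,w-\lambda}=F^\lambda\cap\overline{F^{w-\lambda}}$. A triple $(H,W_\bullet,F^\bullet)$ is a \emph{fractional mixed Hodge structure} if each $\gr^W_wH$ is a fractional Hodge structure of weight~$w$.
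\end{definition}

The \emph{atypical values} of $f$ are the finitely many points of $\Afu$ near which $f$ is not a topologically trivial fibration.

\begin{theorem}\label{th:main}
Assume that the atypical values of $f$ lie in a closed disc of radius $R$. There is a closed real analytic subset $Z\subset\CC^*$ with the following properties.
\begin{enumerate}
\item For $v\notin Z$ and every $j$, the triple $(H^j(U,vf),W_\bullet,F_\irr^\bullet)$ is a fractional mixed Hodge structure.
\item The set $Z$ is discrete on each ray issuing from the origin, so it has measure zero.
\item The set $Z$ contains no $v$ such that $R|v|\leq\exp(-25n^2)$.
\end{enumerate}
\end{theorem}

The bound in (3) involves only the dimension. It does not depend on the Betti numbers, on the number of atypical values, or on the eigenvalues of the monodromy at infinity. Some restriction on $v$ is necessary, as the simplest example shows.

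\begin{example}\label{ex:Bessel}
Let $U=\mathbb G_m$ and $f=(x+x^{-1})/2$, so that $R=1$. Then $H^1(U,vf)$ has dimension two and weight one, and $F^1_\irr$ is spanned by $\rd x/x$. The periods of this form are $2\pi iI_0(v)$ and $2K_0(v)$. Hence $F^1_\irr\neq\overline{F^1_\irr}$ if and only if $\re\bigl(K_0(v)\overline{I_0(v)}\bigr)\neq0$. For $v=iy$ with $y>0$, this real part equals $-\frac\pi2Y_0(y)J_0(y)$. The Hodge decomposition therefore fails for infinitely many $v$, the first one on this ray being $0.893\ldots i$.
\end{example}

\subsection{Hodge modules on the affine line and the Hodge--Riemann relations}
Theorem~\ref{th:main} is a consequence of a statement about algebraic mixed Hodge modules \cite{Sai90} on the line $\Afu$ with coordinate $t$. For such a module $M$ we set
\[
H(M,v)=H^0\bigl(\CC,\{\re(vt)\geq\rho\};\rat M\bigr),\qquad\rho\gg0,
\]
and we equip $H(M,v)_\CC$ with its irregular Hodge filtration. The spaces $\gr^\lambda_{F_\irr}H(M,v)_\CC$ are canonically independent of $v$ (\S\ref{subsec:filtration}). We denote by $\iota$ the resulting isomorphism from the graded space at $v$ to that at $-v$. If $M$ is pure and polarized, the polarization induces a sesquilinear pairing $k$ between $H(M,v)_\CC$ and $H(M,-v)_\CC$, normalized in \S\ref{subsec:known}.

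\begin{theorem}\label{th:module}
Let $M$ be a polarized Hodge module of weight $w$ on $\Afu$ which is smooth for $|t|>R$. Let $\ell\geq1$ be an integer such that the jumps of $F_\irr^\bullet$ lie in a closed interval of length~$\ell$. If $R|v|\leq\exp(-25\ell^2)$, then:
\begin{enumerate}
\item\label{module1} $H(M,v)$ is a fractional Hodge structure of weight $w$;
\item\label{module2} the spaces $H^{\lambda,w-\lambda}(M,v)$ and $H^{\lambda',w-\lambda'}(M,-v)$ are $k$-orthogonal for $\lambda\neq\lambda'$, and
\[
\re k(a,\iota a)>0\qquad\text{for every nonzero }a\in H^{\lambda,w-\lambda}(M,v).
\]
\end{enumerate}
Moreover, the set of all $v\in\CC^*$ for which \eqref{module1} fails is closed, real analytic and discrete on each ray.
\end{theorem}

In \eqref{module2}, each Hodge component is identified with the corresponding graded space. If $M$ is a Hodge structure placed at $t=0$, then $\iota$ acts by $(-1)^p$ on $H^{p,q}$, and \eqref{module2} is the usual pair of Hodge--Riemann relations.

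Exponential mixed Hodge structures \cite[\S4]{KS11} are mixed Hodge modules on $\Afu$ taken modulo the constant ones. They form a Tannakian category under additive convolution. One value of $v$ can serve for a whole subcategory.

\begin{corollary}\label{cor:functor}
Let $\mathcal C$ be a Tannakian subcategory of exponential mixed Hodge structures with countably many isomorphism classes, for example the one generated by all pairs $(U,f)$ defined over $\overline\QQ$. For almost every $v$, the functor $H(-,v)$ is a faithful exact tensor functor from $\mathcal C$ to fractional mixed Hodge structures.
\end{corollary}

\subsection{Hodge classes}
In weight $2p$, a \emph{Hodge class} is an element of $\Hdg^pH:=H\cap F^p$. We say that a property holds for \emph{very general} $v$ if it holds outside a countable subset of $\CC^*$. A pure Hodge module on $\Afu$ decomposes as $M=M'\oplus\bigoplus_ci_{c*}H_c$, where $M'$ has strict support $\Afu$ and $H_c$ is a Hodge structure placed at the point $c$.

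\begin{theorem}\label{th:classes}
Let $M$ be a polarizable Hodge module of weight $2p$ on $\Afu$. For very general~$v$,
\[
\Hdg^pH(M,v)=\bigoplus_{c\in\CC}\Hdg^pH_c.
\]
\end{theorem}

The translation $\tau_c$ by $c\in\CC$ multiplies all periods by $e^{-vc}$, so it changes neither $H(M,v)$ nor its filtration. For very general $v$, nothing else is lost.

\begin{corollary}\label{cor:Torelli}
Let $M_1,M_2$ be polarizable Hodge modules on $\Afu$ of the same weight and without constant summand. For very general $v$, the space of $\QQ$-linear maps $H(M_1,v)\to H(M_2,v)$ preserving $F_\irr^\bullet$ is $\bigoplus_c\Hom(\tau_{c*}M_1,M_2)$. In particular, if $M_1$ and $M_2$ are simple and a nonzero such map exists, then $M_2$ is a translate of $M_1$.
\end{corollary}

\begin{corollary}\label{cor:cycles}
\leavevmode
\begin{enumerate}
\item Assume that $f:U\to\Afu$ is projective and not constant. For very general $v$, the Hodge classes of $H^{2p}(U,vf)$ are spanned by the Gysin images of the Hodge classes of degree $2p-2$ on resolutions of the components of the fibres of $f$. They are thus classes of compact algebraic cycles with rational coefficients if $p\leq2$, and for every $p$ if the Hodge conjecture holds for these resolutions.
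\item Let $\pi:\mathcal U\to B$ be a smooth morphism of varieties and let $f$ be a regular function on $\mathcal U$ such that $(\pi,f):\mathcal U\to B\times\Afu$ is projective. Let $h^p(b)$ be the dimension of $\Hdg^pH^{2p}(\mathcal U_b,vf)$ for very general $v$. Then each set $\{b\mid h^p(b)\geq d\}$ is a countable union of locally closed algebraic subsets of $B$.
\end{enumerate}
\end{corollary}

The words ``very general'' cannot be omitted. In Example~\ref{ex:Bessel}, for $v>0$, one obtains the Hodge structure of the elliptic curve with modulus $iK_0(v)/(\pi I_0(v))$. It has complex multiplication for a dense set of positive $v$.

\subsection{Motivations, earlier work and open questions}

\subsubsection*{In what sense is $F_\irr^\bullet$ a Hodge filtration?}
This question goes back to \cite{Del07} and is raised in the introduction of \cite{Sab10}. The answers given so far pass to another object. One of them is the polarized twistor structure of Sabbah \cite{Sab08,Sab11}, from which $F_\irr^\bullet$ is derived by rescaling \cite{Sab10,SY15,Sab18}. Another is the limit at $v=0$. Hertling and Sevenheck \cite{HS07} attach to it a polarized mixed Hodge structure (see also \cite{Moc11}), Sabbah and Yu \cite{SY15} describe the limit of $F_\irr^\bullet$, and Qin and Zhang \cite{QZ26} express the irregular Hodge numbers as limit Hodge numbers.

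Our results concern the filtration and the rational structure at a given $v\neq0$. When $R=0$ one is in the monodromic case, where the decomposition comes from classical Hodge theory; the fractional Hodge structures of Anderson \cite{And86} are of this kind. We are not aware of an earlier general result for $R>0$.

\subsubsection*{The method}
We start from the purity theorem of \cite{Sab08}, which gives a global solution $(\Phi,Q)$ of the radial $tt^*$ equations \cite{CV91,Her03}. We identify $F_\irr^\bullet$ with the filtration by Lyapunov exponents of a linear differential equation built from $(\Phi,Q)$. When $\Phi$ is small, the filtrations at $v$ and $-v$ turn out to be close to each other in the $tt^*$ metric, and this gives both assertions of Theorem~\ref{th:module}.

Uniformity is the main difficulty. The constant in Simpson's main estimate \cite{Sim90} depends on the rank, and we replace it with Theorem~\ref{th:estimate}, proved by applying the method of Ahlfors to all the powers of $\Phi$ together. In addition, the jumps of $F_\irr^\bullet$ may be arbitrarily close, so the perturbation argument of \S\ref{sec:position} has to work without a spectral gap.

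\subsubsection*{Open questions}
We make no claim that $\exp(-25n^2)$ is close to the best radius, and we have not determined whether the best radius tends to zero with $n$. Example~\ref{ex:Bessel} shows that it is less than $0.9$. For $(U,f)$ defined over $\overline\QQ$, one may also ask whether the exceptional sets in Theorems~\ref{th:main} and \ref{th:classes} can contain an algebraic number. This is a transcendence problem for exponential periods, on which we say nothing beyond Theorem~\ref{th:main}(3).

\part{Rescaling a polarized lattice}

\section{Polarized lattices}\label{sec:lattices}

\subsection{Setting}
Let $G_0$ be a free $\CC[z]$-module of rank $m\geq1$. Let $\nabla$ be a connection on $G=G_0[z^{-1}]$ which has a regular singularity at $z=\infty$ and satisfies $z^2\nabla_{\partial_z}G_0\subset G_0$. We denote by $\cH$ the associated holomorphic bundle on $\CC$ and by $\cH_z$ its fibres. In Part~2 we shall have $z=1/v$.

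Let $k:\cH_z\times\cH_{-z}\to\CC$, for $z\neq0$, be a flat sesquilinear pairing, linear in the first variable. For $s\in\RR$, a \emph{unitary frame at scale $s$} is a holomorphic frame $\mathbf e=(\mathbf e_1,\dots,\mathbf e_m)$ of $\cH$ near the closed disc $|z|\leq e^s$ such that
\[
k(\mathbf e_i(z),\mathbf e_j(-z))=\delta_{ij}\qquad\text{for }|z|=e^s.
\]

\begin{definition}\label{def:lattice}
The triple $(G_0,\nabla,k)$ is a \emph{polarized lattice} if it has a unitary frame at every scale. It has \emph{radius at most $R$} if the eigenvalues of $z^2\nabla_{\partial_z}$ on $\cH_0$ have modulus at most $R$.
\end{definition}

The existence of a unitary frame at scale $0$ means that $(\cH,\nabla,k)$ is an integrable twistor structure which is pure of weight zero and polarized. The definition asks the same of all its rescalings. It implies $k(b,a)=\overline{k(a,b)}$. We fix a polarized lattice throughout Part~1.

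\subsection{The filtration by the order of growth}\label{subsec:filtration}
For $a\in G$, let $\ord a$ be the infimum of the real numbers $\mu$ such that the coefficients of $a$ in a multivalued flat frame are $O(|z|^\mu)$ when $z\to\infty$ with bounded argument. This defines the $V$-filtration of $G$ at infinity. The orders of nonzero sections lie in finitely many classes modulo $\ZZ$. The graded module $\gr G$ is free of rank $m$ over $\CC[z,z^{-1}]$, and its formation commutes with exterior powers.

For $z\in\CC$ we set
\[
F_\mu(z)=\{a(z)\mid a\in G_0,\ \ord a\leq\mu\}\subset\cH_z,
\]
and we define $F_{<\mu}(z)$ similarly. The next lemma is a form of the Birkhoff--Grothendieck theorem.

\begin{lemma}\label{lem:basis}
There is a basis $a_1,\dots,a_m$ of $G_0$ such that, with $\mu_i=\ord a_i$,
\[
\ord\sum_ip_ia_i=\max_i(\deg p_i+\mu_i)\quad(p_i\in\CC[z]),\qquad\ord(a_1\wedge\dots\wedge a_m)=\sum_i\mu_i.
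\]
\end{lemma}

\begin{proof}
For any basis, $\sum\ord a_i\geq\ord(a_1\wedge\dots\wedge a_m)$, and the right-hand side does not depend on the basis. So there is a basis with minimal sum. Suppose that its symbols satisfy a nontrivial homogeneous relation $\sum c_jz^{d_j}[a_j]=0$ in $\gr G$. We may assume that $d_j\geq0$ whenever $c_j\neq0$, with equality for one such index $i$. Replacing $a_i$ with $\sum c_jz^{d_j}a_j$ then lowers the sum, a contradiction. The symbols are therefore independent, hence form a homogeneous basis of $\gr G$. Both formulas follow.
\end{proof}

We fix such a basis and call the $\mu_i$ the \emph{jumps}. The space $F_\mu(z)$ is spanned by the $a_i(z)$ with $\mu_i\leq\mu$. Evaluation at $z$ identifies $F_\mu(z)/F_{<\mu}(z)$ with
\[
\{a\in G_0\mid\ord a\leq\mu\}\big/\bigl(\{a\in G_0\mid\ord a<\mu\}+\{a\in zG_0\mid\ord a\leq\mu\}\bigr),
\]
which does not depend on $z$. This gives the isomorphism $\iota$ between the graded spaces at $z$ and at $-z$. It sends the class of $a_i(z)$ to that of $a_i(-z)$.

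The main result of Part~1 is the following.

\begin{theorem}\label{th:lattice}
Assume that the polarized lattice has radius at most $R>0$ and that its jumps lie in a closed interval of integral length $\ell\geq1$. Let $|z|\geq R\exp(25\ell^2)$.
\begin{enumerate}
\item For each $\mu$, the pairing $k$ is nondegenerate on $F_\mu(z)\times F_\mu(-z)$.
\item The spaces $\cH_{z,\mu}:=F_\mu(z)\cap F_{<\mu}(-z)^\perp$, where the orthogonal is taken for $k$, split the filtration $F_\bullet(z)$. We have $k(\cH_{z,\mu},\cH_{-z,\nu})=0$ for $\mu\neq\nu$, and $\re k(a,\iota a)>0$ for every nonzero $a\in\cH_{z,\mu}$.
\end{enumerate}
\end{theorem}

\subsection{The rescaling equations}
We write $\langle\,,\rangle$ and $|\cdot|$ for the standard Hermitian product and norm of $\CC^m$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A prime denotes $\rd/\rd s$, and we set $\zeta=e^{-s}z$. The equations below are the $tt^*$ equations of \cite{CV91,Her03} along a ray. We derive them in order to fix the signs.

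\begin{proposition}\label{prop:equations}
There are unitary frames $\mathbf e(s,z)$ at scale $s$, smooth in $s$, and matrices $\Phi(s)$ and $Q(s)=Q(s)^*$ with the following properties.
\begin{enumerate}
\item\label{eqs1} The matrix of $z\nabla_{\partial_z}$ in the frame $\mathbf e$ is $-\zeta^{-1}\Phi+Q+\zeta\Phi^*$, and $\tr Q=\sum\mu_i$.
\item We have
\begin{equation}\label{eq:tt}
\Phi'=-\Phi+[Q,\Phi],\qquad Q'=2[\Phi,\Phi^*].
\end{equation}
\item The coordinate vector $x(s)$ of a fixed element of $\cH_z$ satisfies, for $e^s\geq|z|$,
\begin{equation}\label{eq:flow}
x'=(Q+2ze^{-s}\Phi^*)x.
\end{equation}
\item\label{eqs4} Along a ray $z=e^s\zeta$ with $|\zeta|=1$, the coordinate vector of a flat section satisfies $x'=(\zeta^{-1}\Phi+\zeta\Phi^*)x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K(\zeta)$ be the matrix of $k$ in the basis $(a_i)$ on the circle $|\zeta|=1$. A unitary frame amounts to a matrix $g(\zeta)$, holomorphic and invertible on the unit disc, with $g(-\zeta)^*K(\zeta)g(\zeta)=1$ on the circle. Hence $K$ has a Birkhoff factorization $K=K_-K_+$ with $K_-(\infty)=1$ and $K_+(0)$ positive Hermitian, and $g=K_+^{-1}K_+(0)^{1/2}$ up to a constant unitary matrix. The factorization is smooth in $s$ by \cite[Th.~8.1.2]{PS86}. So the frames can be chosen smooth in $s$.

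Write $z\nabla_{\partial_z}\mathbf e=\mathbf eA$ and, at fixed $z$, $\partial_s\mathbf e=\mathbf eC$. The matrix $A$ has at most a simple pole at $0$, and $C$ is holomorphic. The covariant derivative with respect to $s$ at fixed $\zeta$ has matrix $B=A+C$. Since $k$ is flat and the frames are unitary, we have on $|\zeta|=1$
\[
A(\zeta)=A(-\zeta)^*,\qquad B(\zeta)=-B(-\zeta)^*.
\]
Comparing Laurent coefficients gives
\[
A=-\zeta^{-1}\Phi+Q+\zeta\Phi^*,\qquad B=-\zeta^{-1}\Phi+B_0-\zeta\Phi^*,
\]
with $Q$ Hermitian and $B_0$ skew-Hermitian. After multiplying $\mathbf e$ by a unitary solution of $u'=-B_0u$, we have $B_0=0$, hence $C=-Q-2\zeta\Phi^*$. This proves (3) and (4). The coefficients of $\zeta^{-1}$ and $\zeta^0$ in the identity $\partial_sA-z\partial_zC+[C,A]=0$, where $\partial_s$ is taken at fixed $z$, give \eqref{eq:tt}.

Finally, $z\nabla_{\partial_z}$ acts on $a_1\wedge\dots\wedge a_m$ as $\rho+c/z$ for some constants $\rho$ and $c$, and $\re\rho=\sum\mu_i$ by Lemma~\ref{lem:basis}. Multiplying a generator by a holomorphic unit on the disc does not change the constant Laurent coefficient. So $\tr Q=\rho$, and this number is real.
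\end{proof}

\section{The two ends of the rescaling}\label{sec:ends}

In this section the constants may depend on the lattice, and in particular on its rank. We set $X=e^s\Phi$. Then $X'=[Q,X]$, and $-X(s)$ is a matrix of $z^2\nabla_{\partial_z}$ on $\cH_0$. We assume that the radius is at most $R$.

We shall use the following standard fact. Let $u$ and $g$ be continuous functions. Assume that near each point $s_0$ there is a $C^2$ function $\varphi\leq u$ with $\varphi(s_0)=u(s_0)$ and $\varphi''(s_0)\geq g(s_0)$. We call $\varphi$ a \emph{lower barrier}. Then $u''\geq g$ in the sense of distributions.

\subsection{Estimates for the Higgs field}
The next lemma is the radial case of the estimate of \cite{Sim90}.

\begin{lemma}\label{lem:ends}
When $s\to+\infty$ we have $\|\Phi\|=O(1/s)$. When $s\to-\infty$ we have $[X,X^*]\to0$ and $\limsup\|X\|\leq R$.
\end{lemma}

\begin{proof}
We may assume $X\neq0$. Set $N=\|X\|_2^2$, and let $N_0$ be the sum of the squared moduli of the eigenvalues of $X$, which is constant. The difference $D=N-N_0$ is the squared Hilbert--Schmidt norm of the strictly triangular part of a Schur form of $X$. By Henrici's inequality \cite{Hen62}, $4\|[X,X^*]\|_2^2\geq\kappa D^2$ for some $\kappa>0$ depending on $m$. From \eqref{eq:tt} we get
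\[
N'=2\tr\bigl([Q,X]X^*\bigr),\qquad N''=4e^{-2s}\|[X,X^*]\|_2^2+4\|[Q,X]\|_2^2.
\]

In particular $D''\geq\kappa D^2$ for $s\leq0$. If $D'$ were negative at some $s\leq0$, then $D$ would blow up at a finite smaller value of $s$. So $D$ is nondecreasing on $(-\infty,0]$, and the same inequality forces its limit at $-\infty$ to be zero. This gives the second assertion.

The Cauchy--Schwarz inequality gives
\[
(\log N)''\geq\kappa e^{-2s}D^2/N\geq\kappa e^{-2s}(N-2N_0).
\]
Hence $u=\log\|\Phi\|_2^2+\frac12\kappa N_0e^{-2s}$ satisfies $u''\geq\kappa_1e^u$ for $s\geq0$, with some $\kappa_1>0$. The function $\log\bigl(2\tau^2/(\kappa_1\sin^2\tau s)\bigr)$ solves the corresponding equation on $(0,\pi/\tau)$ and tends to $+\infty$ at both ends. It therefore bounds $u$ from above, by the maximum principle. Letting $\tau\to0$ gives $e^u\leq2/(\kappa_1s^2)$.
\end{proof}

Since $\Phi\Phi^*$ and $\Phi^*\Phi$ are nonnegative, we have $\|Q'\|\leq2\|\Phi\|^2$. By the lemma, the function
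\[
\eta(s):=2\int_s^\infty\|\Phi(\sigma)\|^2\,\rd\sigma
\]
is finite and tends to zero at $+\infty$.

\subsection{The filtration in terms of Lyapunov exponents}
Let $E_\mu(s)\subset\CC^m$ be the set of coordinate vectors of the elements of $F_\mu(0)$ in the frame $\mathbf e(s,0)$, and define $E_{<\mu}(s)$ in the same way. These subspaces are transported by the equation $x'=Qx$. Their orthogonal complements are transported by the adjoint equation $\xi'=-Q\xi$.

Let $|z|\leq1$. We say that $a\in\cH_z$ has \emph{level} $\mu$ if it lies in $F_\mu(z)$ and not in $F_{<\mu}(z)$. Write $a=\sum c_ia_i(z)$. For $s\geq0$ we denote by $x(s)$ the coordinate vector of $a$, and by $x_0(s)\in E_\mu(s)$ that of $\sum c_ia_i(0)$. The class of $x_0$ modulo $E_{<\mu}$ depends only on the $c_i$ with $\mu_i=\mu$. It is therefore the same for two vectors whose classes correspond under $\iota$.

\begin{lemma}\label{lem:growth}
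If $a$ has level $\mu$ then, as $s\to+\infty$,
\[
|x(s)|=e^{\mu s+o(s)},\qquad|x(s)-x_0(s)|\leq e^{(\mu-1)s+o(s)}.
\]
A solution of $\xi'=-Q\xi$ with values in $E_{<\mu}^\perp$ satisfies $|\xi(s)|\leq e^{-\mu s+o(s)}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:equations}\eqref{eqs4} and Lemma~\ref{lem:ends}, the coordinates of a multivalued flat section on the circle of radius $e^s$ are at most $e^{o(s)}$, uniformly for bounded argument. The section $\sum c_ia_i$ has order $\mu$, so its coordinates on this circle are at most $e^{\mu s+o(s)}$. They are holomorphic in the disc. The maximum principle and the Schwarz lemma give the two upper bounds.

Let $Y(s)$ be the matrix whose columns are the coordinate vectors of the $a_i(z)$. By \eqref{eq:flow} and the equality $\tr Q=\sum\mu_i$, we have $|\det Y(s)|\geq c\exp(s\sum\mu_i)$ with $c>0$. By Cramer's rule, the $i$th row of $Y^{-1}$ has norm at most $e^{-\mu_is+o(s)}$. This row applied to $x$ gives $c_i$. Taking $i$ with $\mu_i=\mu$ and $c_i\neq0$, we get the lower bound for $|x|$.

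For $z=0$, the adjoints of the rows of $Y^{-1}$ solve $\xi'=-Q\xi$, and those with $\mu_i\geq\mu$ span $E_{<\mu}^\perp$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:Q}
\leavevmode
\begin{enumerate}
\item\label{Q1} For $x\in E_\mu(s)$ and $\xi\in E_{<\mu}(s)^\perp$ we have
\[
\langle Q(s)x,x\rangle\leq(\mu+\eta(s))|x|^2,\qquad\langle Q(s)\xi,\xi\rangle\geq(\mu-\eta(s))|\xi|^2.
\]
\item\label{Q2} For every $s\in\RR$, the eigenvalues of $Q(s)$ lie in $[\min\mu_i,\max\mu_i]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $x\neq0$ to a solution of $x'=Qx$ and set $\rho=\langle Qx,x\rangle/|x|^2=(\log|x|)'$. Then
\[
\rho'=\frac{\langle Q'x,x\rangle}{|x|^2}+2\Bigl(\frac{|Qx|^2}{|x|^2}-\rho^2\Bigr)\geq-\|Q'\|.
\]
So $\rho(\sigma)\geq\rho(s)-\eta(s)$ for all $\sigma\geq s$. Since $|x(\sigma)|\leq e^{\mu\sigma+o(\sigma)}$, we get $\rho(s)\leq\mu+\eta(s)$. The same argument, applied to $\xi'=-Q\xi$, gives the second inequality of \eqref{Q1}.

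For \eqref{Q2}, let $q(s)$ be the largest eigenvalue of $Q(s)$. By \eqref{Q1}, $\limsup_{s\to+\infty}q(s)\leq\max\mu_i$. It is thus enough to show that $q$ is nondecreasing. Differentiating \eqref{eq:tt} gives
\[
Q''+2Q'=2[\Phi^*,[\Phi,Q]]+2[\Phi,[\Phi^*,Q]].
\]
If $\xi$ is a unit eigenvector of $Q(s_0)$ for $q(s_0)$, then at $s_0$
\[
\langle(Q''+2Q')\xi,\xi\rangle=4\langle(q-Q)\Phi\xi,\Phi\xi\rangle+4\langle(q-Q)\Phi^*\xi,\Phi^*\xi\rangle\geq0.
\]
In the variable $r=e^{-2s}$ we have $\partial_s^2+2\partial_s=4r^2\partial_r^2$. Using $\langle Q\xi,\xi\rangle$ as a lower barrier, we see that $q$ is a convex function of $r\in(0,\infty)$. On the other hand $\partial_rQ=-[X,X^*]$ tends to zero as $r\to\infty$, by Lemma~\ref{lem:ends}, so $q=o(r)$. A convex function which is $o(r)$ is nonincreasing. Hence $q$ is nondecreasing in $s$. The smallest eigenvalue is treated in the same way.
\end{proof}

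\begin{remark}
Up to sign, $Q$ is the new supersymmetric index. The convergence of its eigenvalues to the jumps as $s\to+\infty$ was conjectured by Hertling and proved by Sabbah \cite{Sab10}. The monotonicity of $q$ is the behaviour expected in \cite{CV91} of the algebraic $c$-function.
\end{remark}

\section{An estimate which does not depend on the rank}\label{sec:estimate}

\begin{theorem}\label{th:estimate}
Assume that the radius is at most $R>0$ and that the jumps lie in a closed interval of integral length $\ell\geq1$. Set $s_1=\log(128\,\ell R)$. Then
\[
\|\Phi(s)\|\leq\frac{\ell}{\sqrt2\,(s-s_1)}\qquad\text{for all }s>s_1.
\]
\end{theorem}

Replacing $z$ with a positive multiple of $z$ translates $s$ and rescales $R$ accordingly. We therefore assume in this section that $R=1$, and also that $\Phi\neq0$.

\subsection{The powers of the Higgs field}
The conjugacy class of $X(s)$ is constant, so the vanishing of $\Phi^j$ does not depend on $s$. For $j\geq1$ we set
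\[
u_j=\log\|\Phi^j\|,\qquad d_j=\|\Phi^j\|^2/\|\Phi^{j-1}\|^2,\qquad b_j=\|\Phi^j\|^{2/j},
\]
with $u_j=-\infty$ and $d_j=0$ if $\Phi^j=0$. We also set $u_0=0$. Then
\[
b_j=(d_1\cdots d_j)^{1/j}\leq d_1=\|\Phi\|^2.
\]

\begin{lemma}\label{lem:Toda}
Let $j\geq1$ be such that $\Phi^j\neq0$. At each point, $u_j$ has a lower barrier $\varphi$ with $\varphi''\geq4(d_j-d_{j+1})_+$. The function $u_j+js=\log\|X^j\|$ is convex, with slopes in $[0,\ell]$.
\end{lemma}

\begin{proof}
Fix $s_0$ and set $T=X^j/\|X(s_0)^j\|$, so that $T'=[Q,T]$. Choose unit vectors $x,y$ with $T(s_0)x=y$ and $T(s_0)^*y=x$. The function $\varphi=\log\re\langle Tx,y\rangle$ is a lower barrier for $\log\|T\|$, which differs from $u_j$ by an affine function.

All that follows is evaluated at $s_0$. For any matrix $Y$ we have $\langle[Y,T]x,y\rangle=\langle Yy,y\rangle-\langle Yx,x\rangle$. Write $Qx=\alpha x+x_1$ and $Qy=\beta y+y_1$ with $x_1\perp x$ and $y_1\perp y$. Then $\varphi'=\beta-\alpha$. Since $T$ has norm one and maps $x^\perp$ into $y^\perp$,
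\[
\re\langle[Q,[Q,T]]x,y\rangle=(\beta-\alpha)^2+|x_1|^2+|y_1|^2-2\re\langle Tx_1,y_1\rangle\geq(\varphi')^2.
\]
As $T''=[Q',T]+[Q,[Q,T]]$, we obtain
\[
\varphi''\geq\langle Q'y,y\rangle-\langle Q'x,x\rangle=2\bigl(|\Phi x|^2-|\Phi y|^2\bigr)+2\bigl(|\Phi^*y|^2-|\Phi^*x|^2\bigr).
\]
Now $\Phi y=T\Phi x=\Phi^{j+1}x/\|\Phi^j\|$. Hence $|\Phi y|\leq|\Phi x|$ and $|\Phi y|^2\leq d_{j+1}$. Also $\|\Phi^j\|=|\Phi^jx|\leq\|\Phi^{j-1}\|\,|\Phi x|$, so $|\Phi x|^2\geq d_j$. The first bracket is therefore at least $(d_j-d_{j+1})_+$. The same holds for the second one, by passing to adjoints.

It follows that $\log\|X^j\|$ is convex. It is bounded above near $-\infty$ by Lemma~\ref{lem:ends}, so it is nondecreasing. By Proposition~\ref{prop:Q}\eqref{Q2} we have $\|[Q,T]\|\leq\ell\|T\|$, so its slopes are at most~$\ell$.
\end{proof}

By the lemma, the measure $u_j''$ has mass at most $\ell$. Thus $\int_\RR(d_j-d_{j+1})_+\,\rd s\leq\ell/4$ for every~$j$, trivially so if $\Phi^j=0$. For an integer $K\geq1$ we have
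\[
b_K\geq\min_{j\leq K}d_j\geq d_1-\sum_{j<K}(d_j-d_{j+1})_+,
\]
and therefore
\begin{equation}\label{eq:integral}
\int_\RR(d_1-b_K)\,\rd s\leq K\ell/4.
\end{equation}

\begin{lemma}\label{lem:zero}
We have $\|\Phi(0)\|^2\leq58\,\ell^2$.
\end{lemma}

\begin{proof}
Set $h_K=e^{2s}b_K=\|X^K\|^{2/K}$ and $h=h_1=\|X\|^2$. These functions are nondecreasing, and $h_K\leq h$. If $h_K\neq0$, the slopes of $\log h_K$ are at most $2\ell/K$. Given $s$ and $K$, by \eqref{eq:integral} there is $\sigma\in[s,s+1]$ with $d_1(\sigma)-b_K(\sigma)\leq K\ell/4$. Hence
\[
h(s)\leq h(\sigma)\leq h_K(\sigma)+\tfrac14e^{2s+2}K\ell\leq e^{4\ell/K}h(s-1)+\tfrac14e^{2s+2}K\ell.
\]
Apply this with $s=-i$ and $K=2^{i+3}\ell$ for $i=0,1,2,\dots$. The product of all the factors $e^{4\ell/K}$ is $e$, and $\lim_{s\to-\infty}h(s)\leq1$ by Lemma~\ref{lem:ends}. We obtain
\[
h(0)\leq e\Bigl(1+\frac{2e^2\ell^2}{1-2e^{-2}}\Bigr)\leq e\,(1+20.3\,\ell^2)\leq58\,\ell^2.\qedhere
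\]
\end{proof}

\subsection{Proof of Theorem \ref{th:estimate}}
Take $K=2\ell$. If $b_K\neq0$, the slopes of $\log b_K$ are at most $-2+2\ell/K=-1$. By Lemma~\ref{lem:zero}, $b_K(s)\leq58\,\ell^2e^{-s}$ for $s\geq0$. Since $e^{s_1}=128\,\ell$ and $t^2e^{-t}\leq4e^{-2}$ for $t\geq0$, this gives
\begin{equation}\label{eq:top}
b_K(s)\leq\frac{\ell}{4(s-s_1)^2}\qquad(s>s_1).
\end{equation}

For $\tau>0$, consider on $I=(s_1,s_1+\pi/\tau)$ the function $\omega=\tau^2/\sin^2\tau(s-s_1)$. It satisfies $(\log\omega)''=2\omega$ and $\omega\geq(s-s_1)^{-2}$. Set $g_0=0$ and, for $1\leq j\leq K$,
\[
c_j=\frac{K^2-j(j-1)}8,\qquad g_j=\frac12\sum_{i=1}^j\log(c_i\omega).
\]
Then $g_j''=j\omega=4(c_j-c_{j+1})\omega$ for $1\leq j<K$. Moreover $c_j\geq c_K=\ell/4$, so \eqref{eq:top} implies $u_K\leq g_K$ on $I$.

We claim that $u_j\leq g_j$ on $I$ for all $0\leq j\leq K$. Suppose not. Since $g_j\to+\infty$ at both ends of $I$ for $j\geq1$, the function $(j,s)\mapsto u_j(s)-g_j(s)$ has a positive maximum. Choose a point $(j,s_0)$ where it is attained, with $j$ minimal. Then $0<j<K$ and $\Phi^j\neq0$. Comparing with the indices $j-1$ and $j+1$ at $s_0$ gives
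\[
d_j>c_j\omega,\qquad d_{j+1}\leq c_{j+1}\omega.
\]
The lower barrier $\varphi$ of Lemma~\ref{lem:Toda} thus satisfies $\varphi''(s_0)>g_j''(s_0)$. But $\varphi-g_j$ has a local maximum at $s_0$. This contradiction proves the claim.

For $j=1$ we get $\|\Phi\|^2\leq c_1\omega=\ell^2\omega/2$. It remains to let $\tau\to0$.\qed

\section{The position of the filtration}\label{sec:position}

We now prove Theorem~\ref{th:lattice}. After rescaling the coordinate, we may assume that $|z|=1$ and $R=\exp(-25\ell^2)$. Since $128\,\ell\leq\exp(5\ell^2)$, we have $s_1\leq-20\ell^2$. Theorem~\ref{th:estimate} then gives
\begin{equation}\label{eq:small}
2\|\Phi(s)\|\leq\frac1{14\ell},\qquad\eta(s)\leq\frac1{20}\qquad(s\geq0).
\end{equation}

\subsection{Comparison with the fibre at $z=0$}
We keep the notation $x,x_0$ of Lemma~\ref{lem:growth}.

\begin{proposition}\label{prop:close}
Let $|z|=1$ and let $a\in\cH_z$ have level $\mu$. Let $y(s)$ be the orthogonal projection of $x(s)-x_0(s)$ to $E_{<\mu}(s)^\perp$. Then $|y(s)|\leq|x(s)|/(5\ell)$ for all $s\geq0$.
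\end{proposition}

\begin{proof}
The function $\delta=|y|/|x|$ is continuous, and it tends to zero at $+\infty$ by Lemma~\ref{lem:growth}. It is therefore enough to prove the following: if $s\geq0$ and $\delta\leq1/(5\ell)$ on $[s,\infty)$, then $\delta(s)\leq1/(6\ell)$.

We first bound the growth of $x$ on $[s,\infty)$. Decompose $x=x_1+x_2$ with $x_1\in E_\mu$ and $x_2\in E_\mu^\perp$. Since $x-y\in E_\mu$, we have $|x_2|\leq\delta|x|$. By Proposition~\ref{prop:Q}, $\|Q-\mu\|\leq\ell$ and
\begin{align*}
\langle(Q-\mu)x,x\rangle&=\langle(Q-\mu)x_1,x_1\rangle+\langle(Q-\mu)x_1,x_2\rangle+\langle(Q-\mu)x_2,x\rangle\\
&\leq(\eta+2\ell\delta)|x|^2.
\end{align*}
With \eqref{eq:flow} and \eqref{eq:small}, this gives
\begin{equation}\label{eq:x}
|x(\sigma)|\leq|x(s)|\exp\Bigl(\bigl(\mu+\tfrac1{20}+\tfrac25+\tfrac1{14}\bigr)(\sigma-s)\Bigr)\qquad(\sigma\geq s).
\end{equation}

Choose a unit vector $\xi(s)\in E_{<\mu}(s)^\perp$ with $\langle x(s)-x_0(s),\xi(s)\rangle=|y(s)|$, and extend it to a solution of $\xi'=-Q\xi$. By Proposition~\ref{prop:Q}\eqref{Q1},
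\begin{equation}\label{eq:xi}
|\xi(\sigma)|\leq\exp\Bigl(\bigl(-\mu+\tfrac1{20}\bigr)(\sigma-s)\Bigr)\qquad(\sigma\geq s).
\end{equation}
The product $\langle x-x_0,\xi\rangle$ tends to zero at $+\infty$ by Lemma~\ref{lem:growth}. Its derivative at $\sigma$ is $\langle2ze^{-\sigma}\Phi^*x,\xi\rangle$. Integrating from $s$ to $\infty$ and using \eqref{eq:small}, \eqref{eq:x} and \eqref{eq:xi}, we find
\[
|y(s)|\leq\frac{|x(s)|}{14\ell}\int_s^\infty e^{-\sigma}e^{\frac47(\sigma-s)}\,\rd\sigma\leq\frac{|x(s)|}{6\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:lattice}}
We use the frame $\mathbf e(0,\cdot)$ to identify $\cH_z$, $\cH_{-z}$ and $\cH_0$ with $\CC^m$. The pairing $k$ becomes $\langle\,,\rangle$. Write $E_\mu=E_\mu(0)$, and let $\Pi_E$ denote the orthogonal projection to a subspace $E$.

Apply Proposition~\ref{prop:close} to each nonzero vector of $F_\mu(\pm z)$, with its own level. It shows that every $x\in F_\mu(\pm z)$ is at distance at most $|x|/5$ from $E_\mu$. These subspaces have the same dimension, so
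\begin{equation}\label{eq:gap}
\|\Pi_{F_\mu(\pm z)}-\Pi_{E_\mu}\|\leq1/5\qquad\text{for every }\mu.
\end{equation}
Hence $\|\Pi_{F_\mu(z)}-\Pi_{F_\mu(-z)}\|<1$, and no nonzero vector of $F_\mu(z)$ is orthogonal to $F_\mu(-z)$. This proves (1).

It follows that $F_\mu(z)=F_{<\mu}(z)\oplus\cH_{z,\mu}$. The orthogonality of $\cH_{z,\mu}$ and $\cH_{-z,\nu}$ holds by definition for $\nu<\mu$, and by Hermitian symmetry for $\nu>\mu$.

Let $x^+\in\cH_{z,\mu}$ be nonzero and let $x^-=\iota x^+\in\cH_{-z,\mu}$. The vectors $x_0$ attached to $x^+$ and to $x^-$ have the same projection $y_0$ to $E_{<\mu}^\perp$. By Proposition~\ref{prop:close}, the component of $x^\pm-y_0$ in $E_{<\mu}^\perp$ has norm at most $|x^\pm|/5$. Since $x^\pm$ is orthogonal to $F_{<\mu}(\mp z)$, the same bound holds for the component in $E_{<\mu}$, by \eqref{eq:gap}. Thus $|x^\pm-y_0|^2\leq\frac2{25}|x^\pm|^2$, and
\[
|x^+-x^-|^2\leq\tfrac4{25}\bigl(|x^+|^2+|x^-|^2\bigr).
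\]
Therefore $2\re\langle x^+,x^-\rangle\geq\frac{21}{25}(|x^+|^2+|x^-|^2)>0$.\qed

\part{The case of Hodge modules on the affine line}

\section{The Hodge decomposition}\label{sec:decomposition}

\subsection{Known results on the Laplace transform}\label{subsec:known}
Let $M$ be an algebraic mixed Hodge module on $\Afu$. Let $G$ be the localization, with respect to $\partial_t$, of the underlying $\CC[t]\langle\partial_t\rangle$-module. We set $z=\partial_t^{-1}$ and $z^2\nabla_{\partial_z}=t$. We use the following three facts.

\smallskip
\noindent(L1) \emph{The Brieskorn lattice} (\cite[\S\S1 and 6]{Sab10}, \cite[Appendix]{SY15}; see also \cite[\S2]{QZ26}). The module $G$ is free of finite rank over $\CC[z,z^{-1}]$, and $\nabla$ is regular at infinity. The local system of flat sections has stalk $H(M,1/z)_\CC$ at $z$. The Hodge filtration of $M$ defines a lattice $G_0\subset G$ stable under $z^2\nabla_{\partial_z}$. The eigenvalues of this operator on $G_0/zG_0$ are singular points of $M$. The irregular Hodge filtration is given by
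\begin{equation}\label{eq:Firr}
F^\lambda_\irr H(M,1/z)_\CC=F_{-\lambda}(z).
\end{equation}
Here $G_0$ is normalized so that $G_0=\sum_pz^{-p}F^pH[z]$ for a Hodge structure $H$ placed at $t=0$.

\smallskip
\noindent(L2) \emph{Functoriality} (\cite[Th.~1.3]{SY15}, \cite{ESY17}, \cite[\S4]{KS11}, \cite[Appendix]{FSY22}). The functor $M\mapsto H(M,v)$ is exact and vanishes exactly on the constant modules. It sends morphisms to maps which are strict for $F_\irr^\bullet$. It sends convolution to the tensor product, compatibly with $F_\irr^\bullet$ and with the weight filtration $W_wH(M,v)=H(W_wM,v)$. If $M=\mathcal H^jf_*\QQ^{\mathrm H}_U$, then $H(M,v)=H^j(U,vf)$ with its two filtrations. In that case the jumps of $F_\irr^\bullet$ lie in $[0,n]$ \cite{Yu14}.

\smallskip
\noindent(L3) \emph{Purity} (\cite{Sab08}, and \cite{Sab11} for the rational structure). Let $M$ be polarized of weight~$w$. The topological Laplace transform of the polarization is a flat bilinear pairing $P:\cH_z\times\cH_{-z}\to\CC$ which is rational on rational classes. The map $(a,b)\mapsto z^wP(a(z),b(-z))$ is a perfect pairing $G_0\times G_0\to\CC[z]$. For a suitable nonzero constant $\kappa$, the pairing
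\[
k(a,b)=\kappa\,P(a,\overline b)
\]
makes $(\cH,\nabla,k)$ a pure polarized twistor structure of weight zero. The triple $(G_0,\nabla,k)$ is also defined, with the same property, for a polarized variation of \emph{complex} Hodge structure on a Zariski open subset of $\Afu$. Its formation is compatible with orthogonal direct sums.

\smallskip
The image of $M$ under the homothety $t\mapsto e^{-s}t$ is again a polarized Hodge module, and its triple is the pull-back of that of $M$ by $z\mapsto e^sz$. So (L3) provides a unitary frame at every scale. Thus, if $G\neq0$, the triple $(G_0,\nabla,k)$ is a polarized lattice.

\subsection{The conjugate filtration}
Let $M$ be polarized of weight $w$. We write $F^\lambda(z)$ for \eqref{eq:Firr}.

\begin{lemma}\label{lem:conjugate}
The annihilator of $F^\lambda(-z)$ in $\cH_z$ is $F^{>w-\lambda}(z)$ for the pairing $P$, and $\overline{F^{>w-\lambda}(z)}$ for the pairing $k$.
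\end{lemma}

\begin{proof}
Take the basis of Lemma~\ref{lem:basis} and set $p_{ij}=z^wP(a_i(z),a_j(-z))$. Since $P$ is flat, $p_{ij}$ is a polynomial of degree at most $\mu_i+\mu_j+w$. It vanishes when this number is negative, so $F^{>w-\lambda}(z)$ annihilates $F^\lambda(-z)$.

The determinant of $(p_{ij})$ is a nonzero constant. Since $a_1\wedge\dots\wedge a_m$ has order $\sum\mu_i$, this gives $2\sum\mu_i+mw=0$. It also gives a permutation $\sigma$ with $\mu_i+\mu_{\sigma(i)}+w\geq0$ for all $i$. These inequalities must then be equalities. The jumps are therefore symmetric about $-w/2$, and the two subspaces have complementary dimensions.

The assertion for $k$ follows, because $\overline{P(a,\overline b)}=P(\overline a,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:module}}
We may assume $G\neq0$. Set $z=1/v$. By Lemma~\ref{lem:conjugate}, we have $\cH_z=F^\lambda(z)\oplus\overline{F^{>w-\lambda}(z)}$ if and only if $k$ is nondegenerate on $F^\lambda(z)\times F^\lambda(-z)$. The same lemma gives $H^{\lambda,w-\lambda}(M,v)=\cH_{z,-\lambda}$. If $R|v|\leq\exp(-25\ell^2)$, then by (L1) the lattice has radius at most $|z|\exp(-25\ell^2)$. Assertions \eqref{module1} and \eqref{module2} now follow from Theorem~\ref{th:lattice}.

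In general, \eqref{module1} fails at $v$ exactly when
\[
\prod_\mu\det\bigl(k(a_i(z),a_j(-z))\bigr)_{\mu_i,\mu_j\leq\mu}=0,
\]
where $\mu$ runs through the jumps. This product is real analytic on $\CC^*$, and we have just seen that it does not vanish for $|z|$ large. Its zeros are therefore discrete on each ray.\qed

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:functor}}
Adding a constant to $f$ multiplies the comparison isomorphism by a scalar, so it does not change the filtrations. We may thus assume that the disc is centred at $0$. Set $M=\mathcal H^jf_*\QQ_U^{\mathrm H}$. By (L2), $\gr^W_wH^j(U,vf)=H(\gr^W_wM,v)$ as filtered spaces. Each $\gr^W_wM$ is polarizable and smooth for $|t|>R$, and its jumps lie in $[0,n]$. We apply Theorem~\ref{th:module} with $\ell=n$, and take for $Z$ the finite union, over $j$ and $w$, of the exceptional sets.

For Corollary~\ref{cor:functor}, remove from $\CC^*$ the exceptional sets of the graded pieces of all the objects of~$\mathcal C$. Their union has measure zero, and the assertion follows from (L2).\qed

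\section{Hodge classes}\label{sec:classes}

\subsection{Proof of Theorem \ref{th:classes}}
For $M=i_{c*}H_c$, the filtered space $H(M,v)$ is $H_c$ with its Hodge filtration, for every $v$. We may therefore assume that $M$ has strict support $\Afu$, and we must show that there is no nonzero Hodge class for very general $v$.

There are countably many rational flat sections $\gamma$ on the universal cover of $\CC^*$. For each of them, the condition $\gamma(z)\in F^p(z)$ is complex analytic, so it holds either everywhere or on a discrete set. It is thus enough to show that $\gamma=0$ if it holds everywhere. In that case, since $\gamma$ is real, Lemma~\ref{lem:conjugate} shows that the flat linear form $k(\cdot,\gamma)$ vanishes on $F^{>p}$ everywhere.

By Deligne's semisimplicity theorem \cite[\S1]{Del87}, the complex variation of Hodge structure underlying $M$ is an orthogonal direct sum of polarized complex variations with irreducible monodromy. Accordingly $G=\bigoplus G^{(i)}$, compatibly with $F^\bullet$ and $k$. We discard the constant summands, which contribute zero. Each $G^{(i)}$ is then the localized Laplace transform of a simple non-constant module with support $\Afu$. It is an irreducible connection, and it underlies a polarized lattice.

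Suppose that the component $\gamma_i$ of $\gamma$ is nonzero. The algebraic sections of the dual of $G^{(i)}$ which vanish identically on $\gamma_i$ form a proper $\nabla$-stable submodule, which must be zero. This submodule contains the annihilator of the algebraic subbundle $F^pG^{(i)}$. Hence $F^pG^{(i)}=G^{(i)}$. In the same way, the sections of $G^{(i)}$ killed by $k(\cdot,\gamma_i)$ form a proper $\nabla$-stable submodule, so $F^{>p}G^{(i)}=0$.

The lattice of $G^{(i)}$ thus has the single jump $-p$. By Proposition~\ref{prop:Q}\eqref{Q2}, its matrix $Q(s)$ is the scalar $-p$ for all $s$. By \eqref{eq:tt}, $\Phi$ is normal. By Proposition~\ref{prop:equations}\eqref{eqs1}, the germ of $G^{(i)}$ at $z=0$ is then a direct sum of connections of rank one, with $z\nabla_{\partial_z}$ acting on a generator as $c/z-p-\overline cz$ for some $c\in\CC$. Since $p$ is an integer, such a germ is isomorphic to that of the Laplace transform of the Dirac module at $c$.

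A connection on $\mathbb G_m$ which is regular at infinity is determined by its germ at $0$. Also, a simple non-constant holonomic module is determined by its localized Laplace transform, because its Laplace transform is the minimal extension of the latter. So the simple module giving $G^{(i)}$ is a Dirac module. This contradicts the assumption on its support, and therefore $\gamma=0$.\qed

\subsection{Proof of Corollary \ref{cor:Torelli}}
The internal $\Hom$ from $M_1$ to $M_2$ in exponential mixed Hodge structures is pure of weight zero. It is represented by a polarizable Hodge module $N$ of weight zero. By (L2), the rational maps $H(M_1,v)\to H(M_2,v)$ which preserve $F_\irr^\bullet$ are the Hodge classes of $H(N,v)$. By Theorem~\ref{th:classes}, for very general $v$ they form the space $\bigoplus_c\Hom(i_{c*}\QQ(0),N)$. Convolution with $i_{c*}\QQ(0)$ is the translation $\tau_{c*}$, so the term of index $c$ is $\Hom(\tau_{c*}M_1,M_2)$.\qed

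\subsection{Proof of Corollary \ref{cor:cycles}}
(1) By the decomposition theorem \cite{Sai90}, $f_*\QQ_U^{\mathrm H}\simeq\bigoplus_jM^j[-j]$ with $M^j$ pure of weight $j$. Set $Y_c=f^{-1}(c)$. There is a decomposition of mixed Hodge structures
\[
H^{2p}_{Y_c}(U)\simeq H^0i_c^!M^{2p}\oplus H^1i_c^!M^{2p-1}.
\]
The first summand is the Hodge structure $H_c$ attached to $M^{2p}$. The natural map $H^{2p}_{Y_c}(U)\to H^{2p}(U,vf)$ is the inclusion on this summand. It is zero on the second one, since the rapid decay cohomology of a perverse sheaf is concentrated in degree zero. By Theorem~\ref{th:classes}, for very general $v$ the Hodge classes of $H^{2p}(U,vf)$ are therefore spanned by the images of the rational classes of type $(p,p)$ in $W_{2p}H^{2p}_{Y_c}(U)$.

Let $\widetilde Y_c$ be the disjoint union of resolutions of the components of $Y_c$. The Gysin map $H^{2p-2}(\widetilde Y_c)(-1)\to W_{2p}H^{2p}_{Y_c}(U)$ is onto \cite[\S8.2]{Del74}. It is also onto on Hodge classes, because polarizable Hodge structures are semisimple. For $p\leq2$, the Hodge classes of degree $2p-2$ on $\widetilde Y_c$ are algebraic by the Lefschetz theorem on $(1,1)$-classes.

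\smallskip
(2) By Noetherian induction, we may replace $B$ with a smooth dense open subset. Let $M=\mathcal H^{2p+\dim B}(\pi,f)_*\QQ_{\mathcal U}^{\mathrm H}$, which is a pure Hodge module on $B\times\Afu$. After shrinking $B$, we may assume that $M$ is smooth outside a subvariety $S$ which is finite and \'etale over $B$. We may also assume that restriction to the lines $\{b\}\times\Afu$ commutes with this direct image and with the decomposition by strict support.

The summand of $M$ supported on $S$ is then a polarizable variation of Hodge structure $V$ of weight $2p$. By Theorem~\ref{th:classes}, $h^p(b)=\sum_{c\in S_b}\dim\Hdg^pV_c$. The assertion follows from the algebraicity of the Hodge loci of $V$ \cite{CDK95}.\qed

\begin{thebibliography}{ESY17}

\bibitem[And86]{And86} G.~W. Anderson, \emph{Cyclotomy and an extension of the Taniyama group}, Compositio Math. \textbf{57} (1986), 153--217.

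\bibitem[CDK95]{CDK95} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CV91]{CV91} S.~Cecotti and C.~Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B \textbf{367} (1991), 359--461.

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 1--19.

\bibitem[Del07]{Del07} P.~Deligne, \emph{Th\'eorie de Hodge irr\'eguli\`ere (mars 1984 \& ao\^ut 2006)}, in Singularit\'es irr\'eguli\`eres, correspondance et documents, Doc. Math. 5, Soc. Math. France, 2007.

\bibitem[ESY17]{ESY17} H.~Esnault, C.~Sabbah and J.-D. Yu, \emph{$E_1$-degeneration of the irregular Hodge filtration} (with an appendix by M.~Saito), J. reine angew. Math. \textbf{729} (2017), 171--227.

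\bibitem[FSY22]{FSY22} J.~Fres\'an, C.~Sabbah and J.-D. Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. \textbf{171} (2022), 1649--1747.

\bibitem[Hen62]{Hen62} P.~Henrici, \emph{Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. \textbf{4} (1962), 24--40.

\bibitem[Her03]{Her03} C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities}, J. reine angew. Math. \textbf{555} (2003), 77--161.

\bibitem[HS07]{HS07} C.~Hertling and C.~Sevenheck, \emph{Nilpotent orbits of a generalization of Hodge structures}, J. reine angew. Math. \textbf{609} (2007), 23--80.

\bibitem[KS11]{KS11} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

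\bibitem[Moc11]{Moc11} T.~Mochizuki, \emph{Asymptotic behavior of variation of pure polarized TERP structure}, Publ. RIMS \textbf{47} (2011), 419--534.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[QZ26]{QZ26} Y.~Qin and D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.

\bibitem[Sab08]{Sab08} C.~Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. reine angew. Math. \textbf{621} (2008), 123--158.

\bibitem[Sab10]{Sab10} C.~Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure, II}, Adv. Stud. Pure Math. \textbf{59} (2010), 289--347.

\bibitem[Sab11]{Sab11} C.~Sabbah, \emph{Non-commutative Hodge structures}, Ann. Inst. Fourier \textbf{61} (2011), 2681--2717.

\bibitem[Sab18]{Sab18} C.~Sabbah, \emph{Irregular Hodge theory} (with the collaboration of J.-D. Yu), M\'em. Soc. Math. France \textbf{156} (2018).

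\bibitem[SY15]{SY15} C.~Sabbah and J.-D. Yu, \emph{On the irregular Hodge filtration of exponentially twisted mixed Hodge modules}, Forum Math. Sigma \textbf{3} (2015), e9.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[Sim90]{Sim90} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\end{thebibliography}

\end{document}
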